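\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Loc}{Locus}

\begin{document}

\title[Grassmannians of lines as zero loci]{Grassmannians of lines as zero loci
of rank two bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mu\~noz, Occhetta and Sol\'a Conde proved that, for $r\geq 4$, the only smooth
projective variety of dimension $2r$ containing $\G(1,r)$ as the zero locus of a
section of a $(2r-4)$-ample rank two vector bundle is $\G(1,r+1)$. We give a
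simpler proof, based on the second extremal ray of the blow-up along $\G(1,r)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A subvariety which sits in a projective manifold in a sufficiently positive way
leaves little freedom to the ambient space, and sometimes none at all. Sommese
\cite{So1} found many manifolds that are never ample divisors, and Fujita showed
that the Grassmannian $\G(1,r)$ of lines in $\P^r$ is one of them when $r\geq 4$
(cf. \cite[Thm.~5.2]{F1}).

In codimension two, Mu\~noz and Sol\'a Conde \cite{MS} studied embedded
varieties swept out by Grassmannians of lines. Together with Occhetta they then
obtained the following analogue of Fujita's theorem.

\begin{thm}[{\cite[Thm.~1.1]{MOS1}}]\label{thm:ample}
If $r\geq 4$, no regular section of an ample rank two vector bundle on a smooth
complex projective variety has zero locus isomorphic to $\G(1,r)$.
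\end{thm}

On the other hand, the universal quotient bundle of $\G(1,r+1)$, which is not
ample, has a section vanishing along $\G(1,r)$. Theorem \ref{thm:ample} follows
at once from the main theorem of \cite{MOS1}, according to which this is the only
example under a much weaker positivity assumption (see Section \ref{ssec:topo}
for the definition).

\begin{thm}[{\cite[Thm.~1.2]{MOS1}}]\label{thm:main}
Let $r\geq 4$ and let $E$ be a $(2r-4)$-ample vector bundle of rank two on a
smooth complex projective variety $X$ of dimension $2r$. If $E$ has a section
whose zero locus $G$ is isomorphic to $\G(1,r)$, then $X\cong\G(1,r+1)$ and $E$
is its universal quotient bundle.
\end{thm}

The proof in \cite{MOS1} has three stages. The first bounds the index of $X$, by
examining projective spaces, quadrics and Fujita's list of Del Pezzo manifolds.
The second finds $E|_G$, by means of the classification of rank two Fano bundles
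on projective spaces, a deformation argument, the classification of uniform
bundles and Fujita's theorem. The third shows that $\P(E)$ is a $\P^r$-bundle
over $\P^{r+1}$, through a study of the deformations of $G$ and of the linear
spaces in $X$. The same authors later classified rank two Fano bundles on
$\G(1,r)$, see \cite[Cor.~5.17]{MOS2} and \cite[Thm.~1.1]{MOS3}. That result
could be quoted in the second stage, but its own proof is long, and is computer
assisted for $r=4$.

The purpose of this paper is to prove Theorem \ref{thm:main} without any of these
classifications, and without deforming subvarieties. We blow up $G$. The result
is a Fano manifold whose second contraction has large fibers. A single such fiber
forces a Chern number of a twist of the normal bundle to vanish, and then
Riemann--Roch on a plane and the ramification formula show that the normal bundle
either splits or is the universal quotient bundle. The first case is excluded by
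Wahl's characterization of projective space, which here takes the place of
Fujita's theorem. In the second, $E$ is generated by $r+2$ sections, and the
induced map $X\to\G(1,r+1)$ is unramified.

Several of the ideas involved come from earlier work. For $X=\G(1,r+1)$ the
construction is described in \cite[Example~2.3.3]{NO}. Studying a Fano blow-up
through a ray which is positive on the exceptional divisor is the method of
\cite{BCW}, and large fibers of a second contraction are used to split bundles in
\cite{APW}. The computation on the plane is of a kind that goes back to
Schwarzenberger \cite{Sch}; see also \cite[Lemma~2.2]{MOS3}. Lemma
\ref{lem:pic} and the morphism $g$ of Section \ref{sec:nef} appear in
\cite{MOS1}. Our treatment of the split case adapts Fujita's impossibility
criterion \cite{F2}.

The paper is organized as follows. Section \ref{sec:prelim} states the general
results that we quote. In Section \ref{sec:blowup} we study the blow-up, and in
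Section \ref{sec:nef} we describe the bundles on $G$ that it can produce. The
normal bundle of $G$ is identified in Section \ref{sec:N}, and Theorem
\ref{thm:main} is proved in Section \ref{sec:proof}.

\subsection{Conventions and definitions.}\label{ssec:conventions}
We work over the complex numbers. As in \cite{MOS1}, zero loci are taken with
their scheme structure. The projectivization $\P(V)$ of a vector bundle
parametrizes rank one quotients. If $V$ has rank two and $\xi$ is the
tautological class then, omitting pull-backs, the relative canonical class is
$c_1(V)-2\xi$, and
\begin{equation}\label{eq:chern}
c_2(V)=\xi\cdot(c_1(V)-\xi).
\end{equation}

Throughout, $r\geq 4$, $X$ is a smooth projective variety of dimension $2r$, $E$
is a nef bundle of rank two on $X$, and $G\cong\G(1,r)$ is the zero locus of a
section $s$ of $E$. We assume that the restriction $\Pic(X)\to\Pic(G)$ is an
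isomorphism. By Lemma \ref{lem:pic} this covers the situation of Theorem
\ref{thm:main}.

We write $\cO(1)$ for the ample generator of either Picard group, and $H$ for its
class and for any pull-back of it. Set $\det E=\cO(c)$. The normal bundle of $G$
is $N=E|_G$, so that by adjunction
\begin{equation}\label{eq:KX}
-K_X=(r+1+c)H.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Grassmannians and projective spaces}\label{ssec:grass}
Let $\cQ$ be the rank two universal quotient of $\cO_G^{\oplus r+1}$ and let
$\cS^\vee$ be the universal subbundle. We have two projections
$$\xymatrix{&\P(\cQ)\ar[ld]_{p_1}\ar[rd]^{p_2}&\\ G&&\P^r,}$$
and the tautological class $\eta$ of $\P(\cQ)$ is the pull-back of a hyperplane
of $\P^r$. Via $p_1$ we identify the fiber of $p_2$ over a point $x$ with the
linear space $M_x\cong\P^{r-1}\subset G$ of lines through $x$.

The group $H^4(G,\Z)$ has a basis formed by the class $\sigma_2$ of lines meeting
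a fixed $\P^{r-3}$ and the class $\sigma_{1,1}$ of lines in a fixed hyperplane.
The dual basis consists of the class of a plane contained in some $M_x$ and the
class of a plane $\G(1,2)$, in this order.

\begin{lemma}\label{lem:bott}
$H^1(G,\cO(t))=H^1(G,T_G(t))=0$ for every $t\in\Z$.
\end{lemma}

\begin{proof}
We use Bott's theorem \cite{B}, see \cite[Cor.~4.1.9]{We}. It says that a product
of Schur functors $\Sigma^\lambda\cQ\otimes\Sigma^\mu\cS^\vee$ has nonzero $H^i$
only if the sequence $(\lambda,\mu)+(r,r-1,\dots,0)$ has distinct entries,
exactly $i$ pairs of which are in increasing order. For $\cO(t)$ and
$T_G(t)=\cQ\otimes\cS(t)$ the sequences are
$$(r+t,\,r+t-1;\;r-2,\dots,1,0)\quad\mbox{and}\quad
(r+t+1,\,r+t-1;\;r-2,\dots,1,-1).$$
To have exactly one increasing pair, the second entry would have to lie strictly
between the third and the fourth. Since $r\geq 4$, these are the consecutive
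integers $r-2$ and $r-3$.
\end{proof}

We will also use two basic facts on a vector bundle over $\P^n$. If it splits on
one plane then it splits (Horrocks, see \cite[I, Thm.~2.3.2]{OSS}), and if it is
trivial on every line then it is trivial \cite[I, Thm.~3.2.1]{OSS}.

\subsection{Positivity, topology and extremal rays}\label{ssec:topo}
A vector bundle $V$ is {\it $q$-ample} \cite[Def.~1.3]{So2} if some positive
multiple of the tautological class of $\P(V)$ is base point free and defines a
morphism with fibers of dimension at most $q$. Such a bundle is nef. We need two
forms of the Lefschetz theorem.

\begin{thm}\label{thm:lefschetz}
Let $W$ be a smooth projective variety of dimension $n$.
\begin{itemize}
\item[(a)] {\rm(\cite[Prop.~1.16]{So2}, \cite[Rmk.~7.1.9]{L})} Let $Z$ be the
zero locus, smooth of codimension $e$, of a section of a $q$-ample bundle of rank
$e$. Then $H^i(W,\Z)\to H^i(Z,\Z)$ is bijective for $i<n-e-q$, and injective with
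torsion free cokernel for $i=n-e-q$.
\item[(b)] {\rm(\cite[Example~3.1.25]{L})} If $n\geq 4$ and $Z\subset W$ is a
reduced ample divisor, possibly singular, then $\Pic(W)\to\Pic(Z)$ is bijective.
\end{itemize}
\end{thm}

\begin{lemma}\label{lem:pic}
The hypotheses of Theorem \ref{thm:main} imply the assumptions of
\ref{ssec:conventions}.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:lefschetz}(a), with $n-e-q=2$. We get $H^1(X,\Z)=0$, and
the nonzero group $H^2(X,\Z)$ maps isomorphically onto $H^2(G,\Z)=\Pic(G)\cong\Z$.
By the Hodge decomposition $H^1(X,\cO)=H^2(X,\cO)=0$, so $\Pic(X)=H^2(X,\Z)$.
\end{proof}

The next statement combines the Cone and Contraction Theorems
\cite[Thms.~1.24 and 3.7]{KM} with the inequality of Ionescu
\cite[Thm.~0.4]{I} and Wi\'sniewski \cite[Thm.~1.1]{Wi}.

\begin{thm}\label{thm:mori}
Let $R$ be an extremal ray of the cone of curves of a Fano manifold $W$, and let
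$\Loc(R)$ be the union of the curves with class in $R$. Then $R$ contains
rational curves, and their minimal anticanonical degree $\ell(R)$ is at most
$\dim W+1$. There is a morphism contracting precisely the curves in $R$, and
every irreducible component $F$ of a nontrivial fiber of it satisfies
$$\dim F+\dim\Loc(R)\geq\dim W+\ell(R)-1.$$
\end{thm}

Since $E$ is nef we have $c\geq 0$, so $X$ is Fano by (\ref{eq:KX}). The bound on
$\ell(R)$, applied to $X$, gives
\begin{equation}\label{eq:c}
c\leq r.
\end{equation}

Finally we recall Wahl's theorem, which extends a result of Mori and Sumihiro.

\begin{thm}[\cite{Wa}]\label{thm:wahl}
Let $\mathcal L$ be an ample line bundle on a smooth projective variety $W$ of
dimension $n\geq 2$. If $H^0(W,T_W\otimes\mathcal L^{-1})\neq 0$, then
$(W,\mathcal L)\cong(\P^n,\cO(1))$.
\end{thm}

\section{Blowing up the Grassmannian}\label{sec:blowup}

Let $\beta:Y\to X$ be the blow-up along $G$, with exceptional divisor $D$. The
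section $s$ gives the Koszul sequence
\begin{equation}\label{eq:koszul}
0\to\cO\stackrel{s}{\longrightarrow}E\longrightarrow\cI_{G/X}(c)\to 0.
\end{equation}
Hence $\cO_Y(cH-D)$ is a quotient of $\beta^*E$, and so it is nef. As $Y$ has
Picard number two, a positive combination of two linearly independent nef classes
is ample. Therefore
$$-K_Y=(r+1)H+(cH-D)$$
is ample.

One extremal ray of $Y$ is spanned by the nontrivial fibers of $\beta$, on which
$H$ has degree $0$ and $D$ has degree $-1$. Let $R$ be the other one. Each of $H$
and $D$ is positive on some curve, so both are positive on $R$. Choose a rational
curve $C$ in $R$ with $-K_Y\cdot C=\ell(R)$. From
$(r+1)H\cdot C\leq\ell(R)\leq 2r+1$ we get $H\cdot C=1$. We set
$$k:=D\cdot C,\qquad L:=kH-D,\qquad A:=N^\vee(k).$$
Then $1\leq k\leq c$, because $cH-D$ is nef, and $\ell(R)=r+1+c-k$. The divisor
$L$ is zero on $R$ and positive on the other ray, hence nef. Moreover
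$D=\P(N^\vee)=\P(A)$, and the tautological class of $\P(A)$ is $L|_D$. Thus $A$
is a nef bundle on $G$, with $\det A=\cO(2k-c)$.

\begin{lemma}\label{lem:fiber}
Let $\varepsilon$ be the codimension of $\Loc(R)$ in $Y$. There is an irreducible
subvariety $Z\subset D$ on which $L$ is numerically trivial, with
$$\dim Z\geq r-1+(c-k)+\varepsilon.$$
\end{lemma}

\begin{proof}
Let $F$ be a component of a nontrivial fiber of the contraction of $R$. By
Theorem \ref{thm:mori}, $\dim F\geq r+(c-k)+\varepsilon$. Since $D$ is positive
on $R$ it meets $F$, and we take for $Z$ a component of $F\cap D$.
\end{proof}

\begin{lemma}\label{lem:lift}
The natural map $H^0(X,\cI_{G/X}(k))\to H^0(G,A)$ is surjective.
\end{lemma}

\begin{proof}
This map is the restriction $H^0(Y,L)\to H^0(D,L|_D)$, so it suffices to show
that $H^1(Y,L-D)=0$. We have
$$(L-D)-K_Y=3L+(r+1+c-2k)H.$$
The coefficient of $H$ is positive, since $k\leq c\leq r$ by (\ref{eq:c}). Hence
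this divisor is ample, and Kodaira vanishing applies.
\end{proof}

\section{Nef vector bundles on Grassmannians}\label{sec:nef}

The subvariety $Z$ of Lemma \ref{lem:fiber} has dimension at least three. In this
section, which does not involve $X$, we show that this almost determines $A$.

\begin{prop}\label{prop:nef}
Let $A$ be a nef rank two vector bundle on $G=\G(1,r)$, $r\geq 4$, with
$\det A=\cO(d)$. Suppose that the tautological class $\xi$ of $\P(A)$ is
numerically trivial on an irreducible subvariety $Z$ of dimension at least three.
Then $A\cong\cO\oplus\cO(d)$ or $A\cong\cQ$.
\end{prop}

\begin{proof}
Write $c_2(A)=a\sigma_2+b\sigma_{1,1}$. The integers $d$, $a$ and $b$ are Chern
numbers of the restrictions of $A$ to a line and to two planes. They are
nonnegative because $A$ is nef \cite[Thm.~8.2.1]{L}.

\smallskip
\noindent{\it Step 1: $a=0$.}
Cutting with hyperplanes, we may assume that $\dim Z=3$. Since $Z$ contains no
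fiber of $\P(A)\to G$, its image $Z'\subset G$ is a threefold. By
(\ref{eq:chern}) and the projection formula,
$$0=c_2(A)\cdot H\cdot Z'
=a\,(\sigma_2\cdot H\cdot Z')+b\,(\sigma_{1,1}\cdot H\cdot Z').$$
By Kleiman's transversality theorem, a general Schubert variety of either class
meets $Z'$ in a curve or not at all, so both summands are nonnegative. Let
$S\subset\P^r$ be the union of the lines parametrized by $Z'$. The pairs of
distinct points on these lines form a five dimensional subset of $S\times S$.
Hence $\dim S\geq 3$, and $S$ meets every $\P^{r-3}$. It follows that
$\sigma_2\cdot H\cdot Z'>0$, and so $a=0$.

\smallskip
\noindent{\it Step 2: $A|_{M_x}\cong\cO\oplus\cO(d)$ for every $x\in\P^r$.}
Let $B$ be the restriction of $A$ to a plane in $M_x$. By Horrocks' theorem it is
enough to prove that $B\cong\cO\oplus\cO(d)$. By Step 1 these two bundles have
the same Chern classes. For $m=\lceil d/2\rceil$, Riemann--Roch then gives
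$$\chi(B(-m))=\chi(\cO_{\P^2}(-m))+\chi(\cO_{\P^2}(d-m))>0.$$
By Serre duality $h^2(B(-m))=h^0(B(m-d-3))\leq h^0(B(-m))$. Therefore $B(-m)$ has
a nonzero section.

Let $j\geq d/2$ be the largest integer such that $B(-j)$ has a nonzero section.
The zero scheme of this section is finite, of length $c_2(B(-j))=j(j-d)$, whence
$j\geq d$. On a line missing the zeros, $\cO(d-j)$ is a quotient of the nef bundle
$B$, whence $j\leq d$. So $j=d$ and the section has no zeros. This makes $B$ an
extension of $\cO$ by $\cO(d)$, which splits.

\smallskip
\noindent{\it Step 3: conclusion.}
If $d=0$ then $p_1^*A$ is trivial on the fibers of $p_2$, so it is the pull-back
of a bundle on $\P^r$. The latter is trivial on every line, because $p_1^*A$ is
trivial on the fibers of $p_1$. Hence it is trivial, and so is
$A=p_{1*}p_1^*A$.

Assume that $d>0$. By Step 2, $H^0(M_x,A^\vee|_{M_x})$ is spanned by one nowhere
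vanishing section. By base change $p_{2*}p_1^*A^\vee$ is a line bundle
$\cO_{\P^r}(-e)$, and the dual of the evaluation map gives an exact sequence on
$\P(\cQ)$:
\begin{equation}\label{eq:quot}
0\to\cO(dH-e\eta)\longrightarrow p_1^*A\longrightarrow\cO(e\eta)\to 0.
\end{equation}
Thus $p_1^*c_2(A)=e\eta\cdot(dH-e\eta)$. Pushing forward to $G$, and using
$p_{1*}\eta=1$ and $p_{1*}\eta^2=H$, we obtain $e(d-e)=0$.

If $e=0$, the direct image of (\ref{eq:quot}) presents $A$ as an extension of
$\cO$ by $\cO(d)$, which splits by Lemma \ref{lem:bott}.

If $e=d$, the quotient in (\ref{eq:quot}) defines a morphism $g:\P(\cQ)\to\P(A)$
over $G$ with $g^*\xi=d\eta$. It has degree $d$ on every fiber, and its
ramification divisor has class
$$(H-2\eta)-g^*(dH-2\xi)=(d-1)(2\eta-H).$$
This class has degree $1-d$ on the lines contained in the fibers of $p_2$. Since
it is effective and these lines cover $\P(\cQ)$, we must have $d=1$. Then $g$ is
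an isomorphism with $g^*\xi=\eta$, that is, $A\cong\cQ$.
\end{proof}

\section{Determining the normal bundle}\label{sec:N}

We return to the notation of Section \ref{sec:blowup}. Our goal is the following:

\begin{prop}\label{prop:N}
We have $c=k=1$ and $N\cong A\cong\cQ$. Moreover $\Loc(R)=Y$.
\end{prop}

First we discard one of the two possibilities left by Proposition
\ref{prop:nef}.

\begin{lemma}\label{lem:nosplit}
The bundle $A$ is not of the form $\cO\oplus\cO(d)$.
\end{lemma}

\begin{proof}
Suppose that it is. Then $d=2k-c\geq 0$ and $N\cong\cO(k)\oplus\cO(k-d)$. By
Lemma \ref{lem:bott} the normal sequence splits, $T_X|_G\cong T_G\oplus N$, and
\begin{equation}\label{eq:onG}
H^0(G,T_X(-k)|_G)\neq 0,\qquad H^1(G,T_X(t)|_G)=0\mbox{ for all }t\in\Z.
\end{equation}

By Lemma \ref{lem:lift}, a nowhere vanishing section of $A=N^\vee(k)$ lifts to a
section of $\cI_{G/X}(k)$. This defines a divisor $X'\in|\cO_X(k)|$ which
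contains $G$ and is smooth along $G$. In particular $G$ is a Cartier divisor on
$X'$. Every component of $X'$ is ample and thus meets $G$, so $X'$ is reduced. By
Theorem \ref{thm:lefschetz}(b), $\cO_{X'}(G)$ is a power of $\cO(1)$, and the
exponent is positive because $G$ has positive degree.

Now let $(V,V')$ be one of the pairs $(X',G)$ and $(X,X')$. For some $m>0$ and
every $t$ we have an exact sequence
$$0\to T_X(t-m)|_V\longrightarrow T_X(t)|_V\longrightarrow T_X(t)|_{V'}\to 0.$$
Assume that $H^1(T_X(t)|_{V'})=0$ for all $t$. Then
$H^1(T_X(t-m)|_V)\to H^1(T_X(t)|_V)$ is surjective for all $t$. These groups
vanish for $t\ll 0$ by Serre duality and Serre vanishing, since $V$ is
Cohen--Macaulay of pure dimension at least two. Hence they vanish for all $t$,
and every section of $T_X(t)|_{V'}$ extends to $V$.

Starting from (\ref{eq:onG}) and applying this to the two pairs in turn, we get
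$H^0(X,T_X(-k))\neq 0$. By Theorem \ref{thm:wahl}, $X\cong\P^{2r}$ and $k=1$. Then
(\ref{eq:KX}) gives $c=r\geq 4$, whereas $c=2k-d\leq 2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:N}]
Take $Z$ as in Lemma \ref{lem:fiber}. Since $\dim Z\geq r-1\geq 3$, Proposition
\ref{prop:nef} and Lemma \ref{lem:nosplit} give $A\cong\cQ$. In particular
$2k-c=1$. Now $L|_D=\eta$, so $Z$ lies in a fiber of $p_2$ and $\dim Z\leq r-1$.
The inequality of Lemma \ref{lem:fiber} forces $c=k$ and $\varepsilon=0$. Hence
$c=k=1$, $\Loc(R)=Y$ and $N\cong\cQ^\vee(1)\cong\cQ$.
\end{proof}

\section{Proof of the main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:pic} we are in the setting of \ref{ssec:conventions}, so
Proposition \ref{prop:N} applies. Choose $r+1$ sections generating $A\cong\cQ$
and lift them, by Lemma \ref{lem:lift}, to
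$$t_0,\dots,t_r\in H^0(X,\cI_{G/X}(1))=H^0(Y,L).$$

We claim that the $t_i$ generate $\cI_{G/X}(1)$. Along $G$ this follows from
Nakayama's lemma. Away from $G$ it is enough to see that, as sections of $L$,
they have no common zero on $Y$. They have none on $D$. Any point of $Y$ lies on
an irreducible curve $\Gamma$ with class in $R$. This curve meets $D$, so some
$t_i$ is not identically zero on it. As $L\cdot\Gamma=0$, that section has no
zeros on $\Gamma$, and the claim follows.

Since $H^1(X,\cO)=0$, the sequence (\ref{eq:koszul}) shows that the $t_i$ lift to
sections of $E$ which, together with $s$, generate $E$. These $r+2$ sections
define a morphism
$$f:X\to\G(1,r+1)$$
under which the universal quotient bundle pulls back to $E$. Since
$f^*\cO(1)=\det E=\cO(1)$ is ample and both varieties have dimension $2r$, the
morphism $f$ is finite and surjective. By (\ref{eq:KX}),
$$K_X=-(r+2)H=f^*K_{\G(1,r+1)},$$
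so the ramification divisor of $f$ is empty. The Grassmannian is simply
connected, and therefore $f$ is an isomorphism.
\end{proof}

\begin{rmk}{\rm The $(2r-4)$-ampleness of $E$ was used only in Lemma
\ref{lem:pic}. The conclusion of Theorem \ref{thm:main} thus holds whenever $E$
is nef and $\Pic(X)\to\Pic(G)$ is an isomorphism, which is the variant pointed
out in \cite[Rmk.~6.1]{MOS1}.}
\end{rmk}

\end{document}
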